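\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\St}{{\sf St}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\tw}[1]{{}^{#1}\!}

\begin{document}

\title[The Rothaus--Thompson problem for groups of Lie type]
{The Rothaus--Thompson Problem for Finite Simple Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

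\begin{abstract}
Let $G$ be a finite simple group of Lie type in characteristic $p$, and let
$C \neq \{1\}$ be a conjugacy class of $G$. We prove that neither
$\{1\} \cup C$ nor $\{1\} \cup C \cup C^{-1}$ tiles $G$, so that the Cayley
graph defined by $C$ has no perfect code. This settles, for all types, ranks
and fields, the Lie-type version of a problem that Rothaus and Thompson raised
in 1966 for symmetric groups. More generally, we show that every normal subset
of size greater than one that tiles $G$ has size divisible by $p$. If a normal
Cayley graph of $G$ with at least one edge has a perfect code, then some, but
not all, elements of its connection set lie in centers of Sylow $p$-subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A pair $(X,T)$ of subsets of $G$ is a {\it tiling}
if each element of $G$ has exactly one expression $xt$ with $x \in X$ and
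$t \in T$; we then say that $X$ {\it tiles} $G$. If $1 \notin D = D^{-1}$, then
$(\{1\} \cup D,T)$ is a tiling precisely when $T$ is a {\it perfect code} in
the Cayley graph $\Cay(G,D)$, that is, when the closed neighborhoods of the
vertices in $T$ partition $G$. Rothaus and Thompson \cite{RT} asked whether such
a code exists when $G = {\sf S}_n$ and $D$ is the class of transpositions. They
ruled it out when $1+n(n-1)/2$ has a prime divisor larger than $\sqrt{n}+2$.
Their problem is still open, and Fang and Xia \cite{FX} conjecture that for
$n \geq 4$ the transpositions do not tile ${\sf S}_n$, with or without the
identity. Somlai, Xia and Zhou \cite{SXZ} have recently shown that no other
non-identity class tiles ${\sf S}_n$, and that no normal subset avoiding the
identity tiles ${\sf A}_n$ for $n \geq 5$.

For groups of Lie type, the earlier results known to us concern $SL_2(q)$.
Terada \cite{Te} proved that the only normal subsets tiling $SL_2(2^f)$,
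$f \geq 2$, are $\{1\}$ and the whole group, and multiple tilings of $SL_2(q)$
are studied in \cite{Te} and \cite{GL}. We solve the problem of Rothaus and
Thompson for every simple group of Lie type and every conjugacy class:

\begin{thm}\label{main1}
{\sl Let $G$ be a finite simple group of Lie type and let $C \neq \{1\}$ be a
conjugacy class of $G$. Then neither $\{1\} \cup C$ nor
$\{1\} \cup C \cup C^{-1}$ tiles $G$. In particular, $\Cay(G,C \cup C^{-1})$
has no perfect code.}
\end{thm}

This is a consequence of two results on general normal subsets. In the rest of
the paper, $\GC$ is a simple simply connected algebraic group in characteristic
$p$, $F$ is a Steinberg endomorphism such that $\GC^F$ is quasisimple, and
$G = \GC^F/Z(\GC^F)$. This covers all simple groups of Lie type except the Tits
group, for which Theorem \ref{main1} is checked separately. We call $x \in G$
{\it $p$-central} if $x \neq 1$ and $p \nmid |x^G|$.

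\begin{thm}\label{main2}
{\sl If a normal subset $X \neq \{1\}$ tiles $G$, then $p$ divides $|X|$.}
\end{thm}

\begin{thm}\label{main3}
{\sl If $D$ is a non-empty normal subset of $G$ consisting of $p$-central
elements, then $\{1\} \cup D$ does not tile $G$.}
\end{thm}

\begin{cor}\label{both}
{\sl Let $D$ be a non-empty normal subset of $G \setminus \{1\}$ such that
$\{1\} \cup D$ tiles $G$. Then $D$ contains a $p$-central element, and also an
element that is not $p$-central.}
\end{cor}

Long root elements play the role of transpositions in $G$, and they are
$p$-central. So Theorems \ref{main2} and \ref{main3} establish both halves of
the Lie-type analogue of the conjecture of Fang and Xia: a class of long root
elements does not tile $G$, with or without the identity. Counting alone cannot
prove this. In $PSp_{2n}(q)$ with $n \geq 2$ and in $G_2(q)$, the long root
elements and the identity form a set of size $q^{2n}$ and $q^6$ respectively,
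and this size divides $|G|$.

Theorem \ref{main2} also extends Terada's theorem to odd characteristic:

\begin{cor}\label{psl2}
{\sl For $q \geq 4$, the only normal subsets that tile $G = PSL_2(q)$ are
$\{1\}$ and $G$.}
\end{cor}

We do not know whether the conclusion of Corollary \ref{psl2} holds for all
simple groups of Lie type. Our methods rely on the defining characteristic and
give nothing new for ${\sf S}_n$.

\smallskip
We prove Theorem \ref{main2} in \S2. The proof uses a congruence modulo $p$ to
which the Steinberg character is the only exception, an idea familiar from
Gow's work \cite{Gow} on products of conjugacy classes. In \S3 we prove Theorem
\ref{main3} when $|D|+1$ is not a power of $p$. The remaining cases, in types
$C_n$ and $G_2$, are treated in \S4, where we also deduce Theorem \ref{main1}
and the two corollaries.

\section{Normal tiles of size prime to the characteristic}

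For $A \subseteq G$, write $\wh{A} = \sum_{a \in A}a \in \ZZ G$. Thus $(X,T)$
is a tiling if and only if $\wh{X}\wh{T} = \wh{G}$. If $X$ is normal, then
$\wh{X}$ acts in a representation affording $\chi \in \Irr(G)$ as the scalar
$$\om_\chi(X) = \frac{1}{\chi(1)}\sum_{x \in X}\chi(x).$$
The following criterion goes back to \cite{RT} and \cite[Theorem 7]{E}.

\begin{lem}\label{divide}
{\sl Let $(X,T)$ be a tiling of $G$ with $X$ normal.

{\rm (i)} If $1_G \neq \chi \in \Irr(G)$ and $\om_\chi(X) \neq 0$, then
$\wh{T}$ acts as zero in a representation affording $\chi$.

{\rm (ii)} Let $H \leq G$, and suppose that $\om_\chi(X) \neq 0$ for all
irreducible constituents $\chi$ of $1_H^G$. Then $|T \cap gH| = |H|/|X|$ for
all $g \in G$. In particular, $|X|$ divides $|H|$.}
\end{lem}

\begin{proof}
Part (i) holds because $\wh{G}$ acts as zero in such a representation. In (ii),
$\wh{X}$ acts injectively on the left ideal $\CC G\wh{H}$, which affords
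$1_H^G$. It annihilates the element $\wh{T}\wh{H}-(|H|/|X|)\wh{G}$ of this
ideal, so that element is zero. The coefficient of $g$ in $\wh{T}\wh{H}$ is
$|T \cap gH|$.
\end{proof}

Fix a Borel subgroup $B$ of $G$ and let $U = O_p(B)$. Recall that
$C_G(U) = Z(U)$. Among the parabolic subgroups properly containing $B$, choose
$P$ of smallest order; thus $P = G$ if $G$ has BN-rank $1$. The parameter $q$
is the one in the usual name of $G$, and it is an odd power of $p$ for the
Suzuki and Ree groups.

\begin{lem}\label{size}
{\sl Every $x \in G \setminus \{1\}$ satisfies $|x^G| > |P:B|$.}
\end{lem}

\begin{proof}
Suppose that $G$ has BN-rank at least $2$. Then $|P:B| = Q+1$, where $Q = q^2$
if $G$ is an odd-dimensional unitary group and $Q = q$ otherwise. Every
non-principal irreducible character of $G$ has degree greater than $Q$, by
\cite{TZ} and \cite{Lu}. The permutation character of $G$ on $x^G$ contains
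$1_G$ and at least one such character, so $|x^G| > Q+1$.

In rank $1$ we have to show that $|C_G(x)| < |B|$. If the unipotent part of $x$
is non-trivial, it lies in a unique Borel subgroup. This subgroup contains
$C_G(x)$, and does so properly because $Z(B) = 1$. If $x$ is semisimple, the
known centralizer orders give the following bounds, where $d = \gcd(2,q-1)$ and
$d' = \gcd(3,q+1)$:
$$\begin{array}{c|c|c}
G & \mbox{bound for } |C_G(x)| & |B| \\ \hline
PSL_2(q) & q+1 & q(q-1)/d\\
PSU_3(q) & q(q+1)(q^2-1)/d' & q^3(q^2-1)/d'\\
\tw2 B_2(q) & q+\sqrt{2q}+1 & q^2(q-1)\\
\tw2 G_2(q) & q(q^2-1) & q^3(q-1)
\end{array}$$
In each row the bound is smaller than $|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $(X,T)$ be a tiling with $X \neq \{1\}$ normal and $p \nmid |X|$.
By \cite{Da} and \cite{H}, $G$ has exactly two $p$-blocks: the principal block,
and the block consisting of the Steinberg character $\St$. Hence, for every
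$\chi \neq \St$, the algebraic integer $\om_\chi(X)$ is congruent to $|X|$
modulo a prime ideal above $p$. In particular $\om_\chi(X) \neq 0$. Since $\St$
is not a constituent of $1_P^G$, Lemma \ref{divide}(ii) gives
$$|T \cap P| = |P|/|X|.$$

The restriction of $\St$ to $U$ is the regular character, and $\St$ occurs in
$1_B^G$. So the idempotents $\wh{U}/|U|$ and $\wh{B}/|B|$ have the same image
in the Steinberg representation, as they do in the trivial one. By Lemma
\ref{divide}(i), $\wh{T}$ acts as zero in all other irreducible
representations. It follows that $\wh{T}\wh{B} = |B:U| \cdot \wh{T}\wh{U}$.
Therefore $|B:U|$ divides $|T \cap gB|$ for all $g \in G$.

Summing over the cosets of $B$ in $P$, we find that $|B:U|$ divides $|P|/|X|$.
Equivalently, $|X|$ divides $|U| \cdot |P:B|$. As $p \nmid |X|$, we get
$|X| \leq |P:B|$. But $X$ contains a non-identity class, and this contradicts
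Lemma \ref{size}.
\end{proof}

\section{Tiles consisting of $p$-central elements}

We now begin the proof of Theorem \ref{main3}. Throughout this section, $D$ is
a non-empty normal set of $p$-central elements, and we assume that
$X = \{1\} \cup D$ tiles $G$. By Theorem \ref{main2}, $p$ divides $|X|$.

\subsection{The possibilities for $D$}
The $p$-central elements are the conjugates of the non-trivial elements of
$Z(U)$. We refer to \cite[Theorem 3.3.1]{GLS} for the structure of $Z(U)$ and
to \cite{LS} for the class sizes. The $p$-central elements form a single class,
with the following exceptions.

\smallskip
(a) $G = PSp_{2n}(q)$, with $n \geq 1$ and $q$ odd. There are two classes of
transvections, each of size $(q^{2n}-1)/2$. Since $p$ divides $|X|$, the set
$D$ contains both.

(b) $p = 2$, and $G = Sp_{2n}(q)$ with $n \geq 2$ or $G = F_4(q)$. Here $Z(U)$
is the product of a long and a short root subgroup. There are three classes,
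which we call {\it long}, {\it short} and {\it mixed}. They have odd size, so
$D$ is one of them or the union of all three.

(c) $p = 3$ and $G = G_2(q)$. Again there are long, short and mixed classes, of
sizes $q^6-1$, $q^6-1$ and $(q^6-1)(q^2-1)$. Since $3$ divides $|X|$, the set
$D$ is the long class, the short class, or the union of all three.

\smallskip
In the following cases $|X|$ is a power of $p$. They are deferred to \S4.
\begin{enumerate}
\item[(I)] $G = PSp_{2n}(q)$ with $n \geq 1$, $D$ is the set of all
transvections, and $|X| = q^{2n}$.
\item[(II)] $G = Sp_4(q)$ with $p=2$, $D$ is the short class, and $|X| = q^4$.
\item[(III)] $G = G_2(q)$, $D$ is a class of long root elements, or of short
root elements with $p=3$, and $|X| = q^6$.
\end{enumerate}
All other cases appear in Tables \ref{classical} and \ref{exceptional}. There
$\eps = \pm 1$, and ``all'' means that $D$ contains every $p$-central element.
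The $p$-part $|X|_p$ is found by expanding $1+|D|$ in powers of $q$.

\begin{table}[ht]
\caption{Classical groups}\label{classical}
{\small
$\begin{array}{l|l|l|c}
G & D & |D| & |X|_p \\ \hline
PSL_n(q),\ n \geq 3 & \mbox{all} & (q^n-1)(q^{n-1}-1)/(q-1) & q\\
PSU_n(q),\ n \geq 3 & \mbox{all} & (q^n-(-1)^n)(q^{n-1}+(-1)^n)/(q+1) & q\\
P\Omega^\eps_{2n}(q),\ n \geq 5 & \mbox{all} &
   (q^n-\eps)(q^{n-2}+\eps)(q^{2n-2}-1)/(q^2-1) & q^2\\
\Omega_{2n+1}(q),\ n \geq 3,\ p > 2 & \mbox{all} &
   (q^{2n}-1)(q^{2n-2}-1)/(q^2-1) & q^2\\
Sp_{2n}(q),\ n \geq 3,\ p = 2 & \mbox{short} &
   (q^{2n}-1)(q^{2n-2}-1)/(q^2-1) & q^2\\
Sp_{2n}(q),\ n \geq 2,\ p = 2 & \mbox{mixed} & (q^{2n}-1)(q^{2n-2}-1) & 2\\
Sp_{2n}(q),\ n \geq 2,\ p = 2 & \mbox{all} & (q^{2n}-1)^2/(q^2-1) & q^2
\end{array}$}
\end{table}

\begin{table}[ht]
\caption{Exceptional groups and type $D_4$}\label{exceptional}
{\scriptsize
$\begin{array}{l|l|l|c|l}
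G & D & |D| & |X|_p & \Delta(G) \mbox{ divides}\\ \hline
\tw2 B_2(q) & \mbox{all} & (q^2+1)(q-1) & q & 1\\
\tw2 G_2(q) & \mbox{all} & (q^3+1)(q-1) & q & 1\\
\tw2 F_4(q) & \mbox{all} & (q^6+1)(q^3+1)(q^2-1) & q^2 & 1\\
G_2(q),\ p=3 & \mbox{all} & (q^6-1)(q^2+1) & q^2 & 1\\
P\Omega^+_8(q) & \mbox{all} & (q^6-1)(q^2+1)^2 & \gcd(2,q)q^2 & 1\\
P\Omega^-_8(q) & \mbox{all} & (q^6-1)(q^4+1) & q^4 & q^2+1\\
\tw3 D_4(q) & \mbox{all} & (q^8+q^4+1)(q^2-1) & q^2 & 1\\
F_4(q) & \mbox{long} & (q^{12}-1)(q^4+1) & q^4 & 1\\
F_4(q),\ p=2 & \mbox{short} & (q^{12}-1)(q^4+1) & q^4 & 1\\
F_4(q),\ p=2 & \mbox{mixed} & (q^{12}-1)(q^6-1)(q^4+1) & 2 & 1\\
F_4(q),\ p=2 & \mbox{all} & (q^{12}-1)(q^6+1)(q^4+1) & q^4 & 1\\
E^\eps_6(q) & \mbox{all} & (q^{12}-1)(q^6+\eps q^3+1)(q^4+1) & q^3 & q^5-\eps\\
E_7(q) & \mbox{all} & (q^{14}-1)(q^{12}+q^6+1)(q^8+q^4+1) & q^4 &
   (q^2+1)(q^8-1)(q^{10}-1)\\
E_8(q) & \mbox{all} & (q^{30}-1)(q^{12}+1)(q^{10}+1)(q^6+1) & q^6 &
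   (q^{14}-1)(q^{18}-1)
\end{array}$}
\end{table}

For $H \leq G$, let $\Delta(H)$ be the largest divisor of $|H|$ that is coprime
to $p|D|$. Since $|X| = 1+|D|$ is coprime to $|D|$, we have
\begin{equation}\label{bound}
  |X| \leq |X|_p \cdot \Delta(H) \quad \mbox{whenever $|X|$ divides $|H|$}.
\end{equation}

\subsection{Exceptional groups and classical groups of small rank}
Here it is enough to take $H = G$. The last column of Table \ref{exceptional}
is obtained from the order formula for $G$ by deleting cyclotomic factors that
divide $|D|$. Every row of that table violates (\ref{bound}).

The same argument applies to the following groups in Table \ref{classical}:
$$PSL_3(q),\quad PSU_3(q),\quad \Omega_7(q),\quad \Omega_9(q),\quad
  P\Omega^-_{10}(q),\quad Sp_{2n}(q) \mbox{ with } n \leq 4.$$
For these groups $\Delta(G) = 1$, with two exceptions. For $P\Omega^-_{10}(q)$,
the number $\Delta(G)$ divides $q^2-q+1$. In the last row of the table, it
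divides $(q^{2n-2}-1)/(q^2-1)$. In all cases (\ref{bound}) fails.

\subsection{Classical groups of large rank}
For the remaining groups in Table \ref{classical}, $\Delta(G)$ may be too large,
and we replace $G$ by a small parabolic subgroup. Let $V$ be the natural module.
We identify unipotent elements of $G$ with their unipotent preimages in $SL(V)$,
$SU(V)$, $Sp(V)$ or $\Omega(V)$. Set
$$k = \begin{cases}
3 & \mbox{if $G$ is linear},\\
2 & \mbox{if $G$ is unitary},\\
5 & \mbox{if $G$ is orthogonal or symplectic}.
\end{cases}$$
Let $l = \dim V-1$ in the linear case, and let $l$ be the Witt index otherwise.
By \S3.2 we may assume that $l \geq k$. Consider flags
$$\FC = (W_k \subset W_{k+1} \subset \cdots \subset W_l), \qquad \dim W_i = i,$$
of subspaces of $V$, which are required to be totally singular if $V$ carries a
form.

\begin{lem}\label{flags}
{\sl Let $\FC = (W_i)$ and $\FC' = (W'_i)$ be distinct flags of this kind. Then
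the number of $c \in X$ with $c\FC = \FC'$ is divisible by $|W_k \cap W'_k|$.}
\end{lem}

\begin{proof}
Put $E = W_k \cap W'_k$, and read $E^\perp$ as $V$ in the linear case. Let $R$
be the unipotent radical of the stabilizer of $E$. It induces on $E^\perp$ the
group of all maps $1+\varphi$ with $\varphi \in \Hom(E^\perp/E,E)$. Every member
of either flag lies between $E$ and $E^\perp$. Hence $R$ fixes both flags, and
it acts by conjugation on
$$Y = \{c \in X \mid c\FC = \FC'\}.$$

Let $c \in Y$, and choose $i$ and $v \in W_i$ with $cv \notin W_i$. Then
$v,cv \in E^\perp$ and $cv \notin E+\langle v \rangle$. So for each $e \in E$
there is $\rho \in R$ with $\rho v = v$ and $\rho cv = cv+e$. The element
$\rho c\rho^{-1}$ sends $v$ to $cv+e$. Thus the $R$-orbit of $c$ has at least
$|E|$ elements. Its length and $|E|$ are both powers of $p$, so $|E|$ divides
the length of every $R$-orbit on $Y$.
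\end{proof}

\begin{pro}\label{stab}
{\sl If $H$ is the stabilizer of $\FC$ in $G$, then $|X|$ divides $|H|$.}
\end{pro}

\begin{proof}
For $c \in D$, the rank of $c-1$ is $1$ in the linear and unitary cases, and at
most $2$ otherwise. Also, $W_k \cap cW_k$ contains $W_k \cap \ker(c-1)$. So
$|W_k \cap cW_k|$ is at least $q^2$ in the linear and unitary cases (in the
latter, $V$ is a space over $\FF_{q^2}$), and at least $q^3$ otherwise. By
Table \ref{classical}, it is always a multiple of $p|X|_p$.

Let $M$ be the matrix of $\wh{X}$ on the permutation module spanned by the
$G$-orbit of $\FC$. By Lemma \ref{flags}, its off-diagonal entries are divisible
by $p|X|_p$. Its column sums equal $|X|$, so
$$M \equiv |X| \cdot I \pmod{p|X|_p}.$$
Hence $M/|X|_p$ is an integral matrix that is invertible modulo $p$. It follows
that $\om_\chi(X) \neq 0$ for all constituents $\chi$ of $1_H^G$, and Lemma
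\ref{divide}(ii) applies.
\end{proof}

A Levi subgroup of $H$ has a single non-abelian factor, of type $GL_k(q)$, or
$GL_k(q^2)$ in the unitary case. The remaining factors are tori whose orders
divide $q^2-1$. Moreover, $q^2-1$ divides $|D|$ in every row of Table
\ref{classical}. We can now compare the two sides of (\ref{bound}).

If $G$ is linear, then $\Delta(H) \leq q^2+q+1$ and $|X|_p = q$, whereas
$|X| > q^6$. If $G$ is unitary, then $\Delta(H) \leq q^2+1$ and $|X|_p = q$,
whereas $|X| > q^5$. In the other cases,
$$\Delta(H) \leq (q^2+1)(q^2+q+1)(q^4+q^3+q^2+q+1) < q^{11}$$
and $|X|_p \leq q^2$, whereas $|X| > q^{14}$ because $l \geq 5$. Each case
contradicts (\ref{bound}). This proves Theorem \ref{main3} outside the cases
(I)--(III).

\section{Tiles of $p$-power size}

In case (I) with $n=1$, the number $|X| = q^2$ does not divide $|G|$. The other
cases need more than divisibility.

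\subsection{Types $C_2$ and $G_2$}
In cases (II) and (III), and in case (I) with $n=2$, we have $|X| = |G|_p$.
Let $\Phi$ be the character of the projective cover of the trivial module in
characteristic $p$.

\begin{lem}\label{pim}
{\sl Suppose that a normal set $X$ of $p$-elements tiles $G$, that $1 \in X$,
and that $|X| = |G|_p$. Then $\Phi(1) = |G|_p$.}
\end{lem}

\begin{proof}
Let $(X,T)$ be a tiling, so that $p \nmid |T|$. Choose a primitive idempotent
$e \in \ZZ_pG$ of augmentation $1$. Then $\ZZ_pGe$ affords $\Phi$. The element
$e\wh{T}e$ of the local ring $e\ZZ_pGe$ has augmentation $|T|$, and so it is a
unit. As $\wh{X}$ is central,
$$(\wh{X}e)(e\wh{T}e) = e\wh{G}e = \wh{G}, \qquad \mbox{whence} \qquad
  \wh{X}e = \wh{G}/|T|.$$
Thus $\wh{X}$ maps $\ZZ_pGe$ into $\ZZ_p\wh{G}$, on which it acts as the scalar
$|X|$. Taking traces gives $\sum_{x \in X}\Phi(x) = |X|$. Since $\Phi$ vanishes
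on non-trivial $p$-elements, $\Phi(1) = |X|$.
\end{proof}

Malle and Weigel \cite[Theorem A]{MW} have classified the non-abelian simple
groups with $\Phi(1) = |G|_p$ for some prime $p$ dividing $|G|$. Each of them
is an alternating group, a projective special linear group, $M_{11}$ or
$M_{23}$. The simple groups $PSp_4(q)$ and $G_2(q)$ are not among these, so
Lemma \ref{pim} disposes of the three cases.

\subsection{Type $C_n$ with $n \geq 3$}
Here we show that $\wh{X}$ is invertible in $\CC G$.

\begin{pro}\label{symp}
{\sl Let $n \geq 3$, and let $X$ consist of the identity and all transvections
in $Sp_{2n}(q)$. Then $\om_\chi(X) \neq 0$ for every
$\chi \in \Irr(Sp_{2n}(q))$.}
\end{pro}

\begin{proof}
1) We work in $L = CSp_{2n}(q)$, whose underlying algebraic group has connected
center. The set $X$ is normal in $L$, and every $\chi$ lies under some
$\psi \in \Irr(L)$. Then $\om_\chi(X) = \om_\psi(X)$, so it suffices to prove
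that $\sum_{x \in X}\psi(x) \neq 0$ for all $\psi \in \Irr(L)$.

Let $W$ be the Weyl group, viewed as the group of signed permutations of degree
$n$. Let $\eps$ be its linear character that is trivial on permutations and is
$-1$ on each single sign change. For $w \in W$, let $T_w$ be a maximal torus of
$L$ of type $w$, with Deligne--Lusztig characters $R_w^\theta$, where
$\theta \in \Irr(T_w)$. For $\phi \in \Irr(W)$, put
$$R_\phi = \frac{1}{|W|}\sum_{w \in W}\phi(w)R_w^1.$$
Recall that $R_\phi(1)$ is the fake degree of $\phi$, evaluated at $q$.

\smallskip
2) We use the following description of Green functions, valid for all $p$ and
$q$ by \cite{BM}, \cite{L2} and \cite{Sh}; see also \cite[\S2.8]{GM}. Let $\OC$
be a unipotent class, and let $\phi$ be the Springer correspondent of $\OC$ with
the trivial local system, normalized so that the regular class gives $1_W$. Put
$d = n^2-(\dim \OC)/2$. Then, on unipotent elements, $R_\phi$ is $q^d$ times the
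characteristic function of the intersection cohomology complex of
$\overline{\OC}$, normalized to be $1$ on $\OC$.

Take $\OC$ to be the class of transvections, so that $d = n^2-n$. Sending a
vector $v$ to the map $y \mapsto y+(y,v)v$ defines a finite surjective morphism
from affine $2n$-space onto $\overline{\OC}$, with fibers $\{\pm v\}$. Hence the
intersection cohomology complex of $\overline{\OC}$ is the constant sheaf. So
$R_\phi$ agrees on unipotent elements with $q^{n^2-n}1_X$, where $1_X$ is the
indicator function of $X$.

This holds for all powers $q$ of $p$. Evaluating at the identity, we see that
the fake degree of $\phi$ is the monomial $t^{n^2-n}$, so $\phi$ is linear. The
linear characters $1_W$, $\eps$, $\eps \cdot \sgn$ and $\sgn$ have fake degrees
$1$, $t^n$, $t^{n^2-n}$ and $t^{n^2}$. As $n \geq 3$, we conclude that
$\phi = \eps \cdot \sgn$.

The function $|T_w|^{-1}\sum_\theta R_w^\theta$ equals $R_w^1$ on unipotent
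elements and vanishes elsewhere. Therefore
$$1_X = \frac{q^{n-n^2}}{|W|}\sum_{w \in W}\frac{\eps(w)\sgn(w)}{|T_w|}
        \sum_{\theta \in \Irr(T_w)}R_w^\theta.$$
Now $|L|_p = q^{n^2}$ and $R_w^\theta(1) = \sgn(w)|L|_{p'}/|T_w|$. Taking the
scalar product with $\psi$, we obtain
\begin{equation}\label{twist}
  \sum_{x \in X}\psi(x) = \frac{q^n}{|W|}\sum_{w \in W}\eps(w)
  \sum_{\theta \in \Irr(T_w)}\langle \psi,R_w^\theta \rangle R_w^\theta(1).
\end{equation}

\smallskip
3) Suppose that $\psi$ lies in the Lusztig series of a semisimple element $s$
of the dual group $L^*$. The centralizer of $s$ in the dual algebraic group is
connected. Write $K = C_{L^*}(s)$, and let $W_s$ be the Weyl group of this
centralizer. The maximal tori containing $s$ have types in a coset $W_sw_1$,
where $w_1$ may be chosen to preserve a system of simple roots of $W_s$.

By Lusztig's Jordan decomposition \cite[Theorem 4.23]{L1}, there is a unipotent
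character $\psi_s$ of $K$ with the following property. If $(T_{ww_1},\theta)$ is
dual to $s$, with $w \in W_s$, and $R^K_w$ is the corresponding
Deligne--Lusztig character of $K$ with trivial parameter, then
$$\langle \psi,R_{ww_1}^\theta \rangle R_{ww_1}^\theta(1) =
  |L^*:K|_{p'} \cdot \langle \psi_s,R^K_w \rangle R^K_w(1).$$
So (\ref{twist}) is a non-zero multiple of
\begin{equation}\label{jordan}
  \frac{1}{|W_s|}\sum_{w \in W_s}\eps(w)\langle \psi_s,R^K_w \rangle R^K_w(1).
\end{equation}

The dual root system has type $B_n$, and $\eps$ is $-1$ exactly on the
reflections in its short roots. If two orthogonal short roots vanish on $s$,
then so does their sum. Hence at most one irreducible component of the root
system of $K$ contains short roots, and it has type $B_m$ for some $m$. This
component is stable under the Frobenius map and is untwisted.

The sum (\ref{jordan}) factors over the Frobenius orbits of components. On every
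orbit without short roots $\eps$ is trivial, and the corresponding factor is the
degree of a unipotent character, since the regular character is uniform. It
remains to show that, for each unipotent character $\gamma$ of a group of type
$B_m$ over $\FF_q$, the number
\begin{equation}\label{sigma}
  \Sigma(\gamma) = \sum_{\phi \in \Irr(W(B_m))}
  \langle \gamma,R_\phi \rangle R_{\phi\eps}(1)
\end{equation}
is non-zero. Here $R_\phi$ now refers to that group.

\smallskip
4) The characters $\phi$ of $W(B_m)$ are labeled by pairs of partitions
$(\alpha,\beta)$, with $((m),\emptyset)$ trivial, and multiplication by $\eps$
interchanges $\alpha$ and $\beta$. By the formula for the fake degrees
\cite[\S11.4]{C}, we have $R_{\phi\eps}(1) \in q^{b(\phi)}(1+q\ZZ)$, where
$$b(\phi) = |\alpha|+2\sum_i(i-1)\alpha_i+2\sum_j(j-1)\beta_j.$$
Fix a large integer $h$, and attach to $\phi$ the symbol with rows
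$$A = \{\alpha_i+h+1-i \mid 1 \leq i \leq h+1\}, \qquad
  A' = \{\beta_j+h-j \mid 1 \leq j \leq h\}.$$
A family of characters of $W(B_m)$ consists of all $\phi$ with a given multiset
$A \sqcup A'$. Suppose that the multiset for the family of $\gamma$ has $2f+1$
non-repeated entries. By \cite[4.5 and Theorem 4.23]{L1}, the multiplicity
$\langle \gamma,R_\phi \rangle$ is $\pm 2^{-f}$ if $\phi$ belongs to this
family, and is $0$ otherwise.

We claim that $b(\phi)$ attains its minimum on the family exactly once. For a
finite set $S$ of integers, let $\mu(S)$ be the sum of $\min(y,z)$ over the
$2$-element subsets $\{y,z\}$ of $S$. Up to a constant independent of $\phi$,
$$b(\phi) = \sum_{a \in A}a+2\mu(A)+2\mu(A').$$
A repeated entry lies in both rows, so its contribution is the same for all
members of the family. Let $a_1 > \cdots > a_{f+1}$ and $a'_1 > \cdots > a'_f$
be the non-repeated entries of $A$ and of $A'$. Up to another constant,
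$$b(\phi) = \sum_{i=1}^{f+1}(2i-1)a_i+\sum_{j=1}^{f}(2j-2)a'_j.$$
The $2f+1$ weights in this expression are distinct, and so are the $2f+1$
entries. By the rearrangement inequality, the unique minimum over all matchings
of weights with entries is obtained by pairing increasing weights with
decreasing entries. This matching makes both rows decreasing, so it comes from a
member of the family. The claim follows.

If $b_0$ denotes the minimum, then (\ref{sigma}) shows that
$2^fq^{-b_0}\Sigma(\gamma)$ is an integer congruent to $\pm 1$ modulo $q$. In
particular, $\Sigma(\gamma) \neq 0$.
\end{proof}

The set $X$ of Proposition \ref{symp} maps bijectively onto its image in
$G = PSp_{2n}(q)$. If this image tiled $G$, then Lemma \ref{divide}(ii) with
$H = 1$ would give $|X| = 1$. This excludes case (I) and completes the proof of
Theorem \ref{main3}.

\subsection{Proofs of Theorem \ref{main1} and the corollaries}

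\begin{proof}[Proof of Corollary \ref{both}]
If $D$ contains no $p$-central element, then $1+|D| \equiv 1 \pmod p$, contrary
to Theorem \ref{main2}. By Theorem \ref{main3}, $D$ cannot consist of
$p$-central elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The elements of $C \cup C^{-1}$ are either all $p$-central or all not
$p$-central, so Corollary \ref{both} applies unless $G$ is the Tits group.

In the Tits group, let $x \in C$ and suppose that one of the two sets, say $X$,
is a tile. Since $|X|$ divides $|G|$ and is coprime to $|C|$, it divides
$|C_G(x)|$. So $|C| < |C_G(x)|$. By \cite{Atlas}, $C$ is then the class of
involutions of size $1755$. But $1756 = 4 \cdot 439$ does not divide $|G|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{psl2}]
Let $(X,T)$ be a tiling with $X \neq \{1\}$ normal. After translating $T$ on the
right, we may assume that $1 \in T$. Uniqueness of the factorization gives
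$X^{-1}X \cap T = \{1\}$.

Every non-identity element of $G$ is unipotent or regular semisimple, and the
regular semisimple classes have size divisible by $p$. By Theorem \ref{main2},
the number of unipotent elements in $X$ is therefore divisible by $p$. The
unipotent classes have sizes $1$ and $(q^2-1)/\gcd(2,q-1)$, so $X$ contains
either none or all of the $q^2$ unipotent elements. As $q^2 \nmid |G|$, the set
$X$ contains a regular semisimple class. By Gow's theorem
\cite[Theorem 2]{Gow}, the product of two regular semisimple classes contains
every non-identity semisimple element. Hence $X^{-1}X$ contains all semisimple
elements of $G$.

Suppose that $X$ contains no unipotent element, and write $1 = xt$ with
$x \in X$ and $t \in T$. Then $t = x^{-1}$ is a non-identity semisimple element
of $T$, a contradiction. So $X$ contains all unipotent elements, including $1$.
It follows that $X^{-1}X = G$, whence $T = \{1\}$ and $X = G$.
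\end{proof}

\end{document}
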